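# On the optimal estimation of high-dimensional integrated covariance matrices based on high-frequency noisy observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $p$ prices are observed $n$ times with microstructure noise and $p$ is of order $\sqrt n$, the spectral distribution of the integrated covariance (ICV) matrix can be estimated consistently, but the matrix cannot. We study the best rotation-equivariant estimator of the matrix in a Gaussian model. Without noise, this estimator shrinks the sample eigenvalues. With noise, we show that it asymptotically solves an explicit equation in two unknown matrices, a noncommutative counterpart of the Marčenko–Pastur and Ledoit–Péché relations. Its risk can be attained without knowing the spectrum. Both results hold for every population spectrum and every ratio $p/\sqrt n$, on average over any interval of noise levels. When the ratio is large, or is small and the spectrum is discrete, iterative solution of the equation attains the optimal risk at every noise level. Finally, shrinking the eigenvalues of a pre-averaging or similar quadratic estimator is strictly suboptimal whenever the limiting spectrum has three or more support points, and can lose an arbitrarily large factor.

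## 1 Introduction

### 1.1 Motivation

Portfolio choice and risk management require a whole covariance matrix, eigenvectors included. For independent Gaussian observations whose dimension is comparable to their number, the best way to estimate it is known. One estimates the population spectrum (El Karoui, 2008), keeps the sample eigenvectors, and corrects the sample eigenvalues by the formula of Ledoit and Péché (2011); see Ledoit and Wolf (2012). This article asks what replaces that procedure for noisy high-frequency data.

Suppose that the latent log prices and the observations satisfy
$$
dX_t=\gamma_t\Sigma^{1/2}\,dW_t,\quad X_0=0,\qquad Y_i=X_{i/n}+\varepsilon_i,\quad i=1,\dots,n, \tag{1.1}
$$
where $\int_0^1\gamma_t^2dt=1$. The process belongs to Class $\mathcal C$ of Zheng and Li (2011), and its ICV matrix is $\Sigma$. Noise reduces the effective sample size to order $\sqrt n$ (Gloter and Jacod, 2001). In the critical regime $p\asymp\sqrt n$, Xia and Zheng (2018) recover the spectral distribution of $\Sigma$ from the pre-averaging (PAV) matrix of Jacod et al. (2009). This is the first step of the classical procedure. It is natural to continue by correcting the eigenvalues of a noise-robust estimator, and Lam and Feng (2018) develop a method along such lines.

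The reason for keeping the sample eigenvectors, however, is that the sample covariance matrix is sufficient. Under (1.1) each frequency has its own signal-to-noise ratio, and the likelihood involves a family of matrices that do not commute. The best equivariant estimator is then given by an integral over the orthogonal group with many external matrices. The asymptotics of such integrals are known for one external matrix (Guionnet and Zeitouni, 2002), and for several at small coupling (Collins, Guionnet and Maurel-Segala, 2009).

Existing optimality results concern other settings. Bibinger et al. (2014) obtain efficiency for fixed $p$ by using matrix-valued frequency weights. Tao, Wang and Zhou (2013) find minimax rates under sparsity, and Hong et al. (2023) find optimal weights for finitely many principal components. Recent work on signals of rank proportional to $p$ treats random linear measurements (Xu et al., 2025) or identically distributed noise (He et al., 2026). To our knowledge, the optimal estimator of an unstructured ICV matrix in the critical regime has not been described.

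### 1.2 Summary of main results

Let $H$ be the limiting spectral distribution of $\Sigma$. Section 2.1 defines a number $\theta$, the effective sample size per asset, and observable matrices $K(x)$. Our main result, Theorem 2.1, says that the optimal estimator $G$ and an auxiliary symmetric matrix $M$ asymptotically satisfy
$$
\int Q(x)^{-1}dH(x)=I,\qquad \int x\,Q(x)^{-1}dH(x)=G,\qquad Q(x)=M+\theta x\,G^{-1/2}+K(x). \tag{1.2}
$$
For general $H$ the equation is understood in a weak sense. No small-coupling condition is imposed.

We then give two approaches to attaining the optimal risk when the spectrum is unknown.

- Approach I solves (1.2) iteratively. It is optimal when $\theta$ is small and $H$ is mildly regular, and also when $\theta$ is large and the spectrum is discrete (Theorem 2.2).
- Approach II selects among Bayes rules by validation. It applies to every spectrum and every $\theta$, but is not computationally efficient (Theorem 2.3).

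Theorem 2.4 shows that eigenvalue shrinkage cannot replace these approaches.

Section 2 states the results and their limits, and Section 3 concludes. The proofs are in Appendices A–D.

**Notation.** For $p\times p$ matrices, $\tau=p^{-1}\operatorname{tr}$, $\|A\|_2^2=\tau(AA^T)$ and $[A,B]=AB-BA$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The empirical spectral distribution of $\Sigma$ is $F^\Sigma$. "With high probability" means outside an event of probability at most $Ce^{-cp}$.

## 2 Main results

### 2.1 Preliminary: independent frequencies and the oracle

We work under the following assumptions.

- **(A.i)** $\gamma$ is nonrandom, continuous and positive.
- **(A.ii)** The $\varepsilon_i$ are i.i.d. $N(0,\sigma^2I)$ and independent of $X$, with $\sigma>0$.
- **(A.iii)** $aI\preceq\Sigma\preceq bI$ for known $0<a<b$, and $F^\Sigma\to H$ weakly.
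- **(A.iv)** $p/\sqrt n\to y\in(0,\infty)$.

We treat $\gamma$ and $\sigma$ as known; see Remark 2.3. Put
$$
\theta=\frac{1}{2\sigma y}\int_0^1\gamma_t\,dt .
$$

Let $Y=(Y_1,\dots,Y_n)$ and $\Gamma_{ik}=\int_0^{(i\wedge k)/n}\gamma_t^2dt$. Denote the eigenvalues of $\Gamma$ by $g_1\ge\dots\ge g_n$ and its orthonormal eigenvectors by $v_j$. As in Gloter and Jacod (2001), we pass to the independent vectors
$$
z_j=\frac{Yv_j}{\sqrt{pg_j}}\sim N\Big(0,\frac{\Sigma+\lambda_jI}{p}\Big),\qquad \lambda_j=\frac{\sigma^2}{g_j}.
$$
Write $Z=(z_1,\dots,z_n)$, $\Lambda=\operatorname{diag}(\lambda_j)$ and, for $x\in[a,b]$,
$$
k_j(x)=\frac1{x+\lambda_j}-\frac1{b+\lambda_j},\qquad K(x)=\sum_{j=1}^nk_j(x)\,z_jz_j^T. \tag{2.1}
$$

The risk of an estimator $G$ is $R(G)=E\|G-\Sigma\|_2^2$. The estimator is *equivariant* if $G(OZ)=OG(Z)O^T$ for all orthogonal $O$.

Give $\Sigma$ the prior under which its eigenvalues are the true ones and its eigenvectors are Haar distributed. Define
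$$
P^*(A)=E[\mathbf 1_A(\Sigma)\mid Z],\qquad \Sigma^*=E[\Sigma\mid Z]=\int x\,P^*(dx),\qquad R^*=R(\Sigma^*).
$$
We call $\Sigma^*$ the *oracle*. An equivariant estimator has the same risk at all matrices with a given spectrum, and hence
$$
R(G)=R^*+E\|G-\Sigma^*\|_2^2. \tag{2.2}
$$
Thus $\Sigma^*$ is the best equivariant estimator. Being a Bayes rule with constant risk, it is also minimax among all estimators over the matrices with that spectrum.

### 2.2 An equation for the optimal estimator

**Theorem 2.1.** *Suppose that (A.i)–(A.iv) hold. The matrix*
$$
M^*=I-\theta(\Sigma^*)^{1/2}-\int P^*(dx)K(x)
$$
*is symmetric. Put $Q^*(x)=M^*+\theta x(\Sigma^*)^{-1/2}+K(x)$. For every continuous $f$ and all $0<\sigma_1<\sigma_2$,*
$$
\int_{\sigma_1}^{\sigma_2}E\Big\|\int f(x)\,P^*(dx)\,Q^*(x)-\Big(\int f\,dH\Big)I\Big\|_2^2\,d\sigma\longrightarrow0. \tag{2.3}
$$

Informally, $P^*(dx)\approx Q^*(x)^{-1}dH(x)$. Integrating $1$ and $x$ against this relation gives (1.2).

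To make the inversion precise, let $\mathcal H_\rho$ be the set of distributions on $[a,b]$ such that
$$
H([x-r,x+r])\ge\rho r\qquad\text{for all }x\in\operatorname{supp}H\text{ and }0<r\le1 .
$$
This set is weakly compact. Every finitely supported distribution belongs to $\mathcal H_\rho$ for some $\rho>0$. So does every distribution on finitely many intervals whose density is bounded below on them.

For $H\in\mathcal H_\rho$ and $aI\preceq G\preceq bI$, minimize the strictly convex function
$$
M\longmapsto\operatorname{tr}M-\int\log\det Q(x)\,dH(x),\qquad Q(x)=M+\theta xG^{-1/2}+K(x), \tag{2.4}
$$
over symmetric $M$ with $Q\succeq0$ on $\operatorname{supp}H$. By Lemma B.1, the minimizer satisfies $\int Q^{-1}dH=I$. Set
$$
\Phi_H(G)=\int x\,Q(x)^{-1}dH(x).
$$
Equation (1.2) now reads $G=\Phi_H(G)$.

**Corollary 2.1.** *If in addition $H\in\mathcal H_\rho$, then $\int_{\sigma_1}^{\sigma_2}E\|\Sigma^*-\Phi_H(\Sigma^*)\|_2^2\,d\sigma\to0$.*

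**Remark 2.1.** The factor $\theta G^{-1/2}$ is the limit of $p^{-1}\sum_j(G+\lambda_j)^{-1}$. For $m$ noiseless observations and $c=p/m$, it would be $(cG)^{-1}$. At a sample eigenvalue $s>0$, Ledoit and Péché (2011) obtain the shrunk eigenvalue $g=s/|\beta|^2$ and the eigenvector overlap kernel $csx/|\beta x-s|^2$, where $\beta$ is determined by the Marčenko–Pastur equation. The reciprocal of that kernel is
$$
-\frac{2\Re\beta}{c}+\frac{x}{cg}+\frac{s}{cx},
$$
which has the form of $Q(x)$. Their formula is therefore the commutative case of (1.2).

**Remark 2.2.** The term $\theta xG^{-1/2}$ does not appear in the likelihood. It is a reaction term in the sense of Thouless, Anderson and Palmer (1977). We identify it by controlling posterior covariances through an average over $\sigma$, a device familiar from Bayesian inference in Gaussian channels (Guo, Shamai and Verdú, 2005; Barbier, 2021).

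### 2.3 Approach I: solving the equation

The equation depends on $\Sigma$ only through $H$, which can be estimated consistently. For example, divide $z_1,\dots,z_p$ into $k$ nearly equal groups and average $pz_jz_j^T-\lambda_jI$ within each. The normalized trace of the product of the $k$ averages is unbiased for $\tau(\Sigma^k)$ and has vanishing variance; compare Kong and Valiant (2017).

Fitting a slowly increasing number of moments gives a rotation-invariant estimator $\widetilde H\in\mathcal H_\rho$ that is consistent for $H\in\mathcal H_\rho$. If $H$ has a known finite number of atoms, their locations and masses can be estimated in the same way (Bai, Chen and Yao, 2010).

**Theorem 2.2.** *Suppose that (A.i)–(A.iv) hold, together with one of the following conditions.*

*(i) $H\in\mathcal H_\rho$ and $\theta\le\theta_0$, where $\theta_0>0$ depends only on $a,b,\rho$. In this case set $G_0=aI$ and $G_{t+1}=\Phi_{\widetilde H}(G_t)$.*

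*(ii) $H$ has a known finite number of atoms, every eigenvalue of $\Sigma$ is one of them, and $\theta\ge\theta_1$, where $\theta_1$ depends only on $a,b,H$. In this case let $G_t$ be given by the Newton-type iteration (B.5).*

*Then, for each fixed $\sigma$ satisfying the condition and every $t$,*
$$
\limsup_{p\to\infty}\{R(G_t)-R^*\}\le C4^{-t}.
$$

A step under (i) is one convex minimization. A step under (ii) uses a fixed number of matrix products and one eigendecomposition. The number of steps needed for a given accuracy does not depend on $p$.

**Remark 2.3.** In Theorem 2.2, $\gamma$ and $\sigma$ may be replaced by rotation-invariant estimates whose relative errors are uniformly at most $\eta=o_P(1)$. Indeed,
$$
K(x)=p^{-1}Y\{(x\Gamma+\sigma^2I)^{-1}-(b\Gamma+\sigma^2I)^{-1}\}Y^T,
$$
and the estimate of $\Gamma$ equals $\Gamma^{1/2}(I+E)\Gamma^{1/2}$ with $\|E\|=O(\eta)$. By the resolvent identity, $K(x)$ changes in spectral norm by $O(\eta)\|Z(b+\Lambda)^{-1}\|^2=o_P(1)$. The proof tolerates such a change.

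### 2.4 Approach II: validation

Set aside the columns with indices in $\mathcal I=\{p+1,\dots,p+\lfloor\sqrt p\rfloor\}$. For each spectrum with entries in a grid of mesh $p^{-2}$ in $[a,b]$, compute the corresponding oracle from the remaining columns. Let $G^{\rm val}$ be the candidate that minimizes
$$
\tau(G^2)-\frac2{|\mathcal I|}\sum_{j\in\mathcal I}\{z_j^TGz_j-\lambda_j\tau(G)\}. \tag{2.5}
$$

**Theorem 2.3.** *Under (A.i), (A.ii) and (A.iv), for all $0<\sigma_1<\sigma_2$,*
$$
\sup_{aI\preceq\Sigma\preceq bI}\ \int_{\sigma_1}^{\sigma_2}|R(G^{\rm val})-R^*|\,d\sigma\longrightarrow0 .
$$

By (2.2), $G^{\rm val}$ approximates $\Sigma^*$. The estimator described by Theorem 2.1 is therefore attainable from the data for every spectrum.

### 2.5 Comparison with eigenvalue shrinkage

Fix $C_0$. We call $S=ZWZ^T$ a *quadratic estimator* if $W$ is nonrandom and symmetric and, with $\widetilde W=(I+\Lambda)^{1/2}W(I+\Lambda)^{1/2}$,
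$$
\operatorname{tr}W=p,\qquad\|\widetilde W\|\le C_0,\qquad\|\widetilde W\|_*\le C_0p. \tag{2.6}
$$
The first condition makes $ES-\Sigma$ a multiple of $I$.

The PAV matrix of Xia and Zheng (2018) is an example, up to a factor $1+o(1)$. Its $O(p)$ pre-averaged returns are independent, with signal and noise variances of order $1/p$. Hence $\widetilde W$ has rank $O(p)$ and bounded norm. Estimators with frequency weights of order $(1+\lambda_j)^{-2}$ are also covered.

A *shrinkage estimator* is a symmetric matrix that commutes with a quadratic estimator. Its eigenvalues are arbitrary and may even depend on the true $\Sigma$.

**Theorem 2.4.** *Suppose that (A.i)–(A.iv) hold.*

*(i) If $H$ has at least three support points, there is $\eta>0$ with the following property for all large $p$. For each quadratic estimator $S$ there is an equivariant polynomial $T(Z)$ such that*
$$
R(G+T)\le R(G)-\eta
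$$
*for every $G$ commuting with $S$. In particular, every equivariant shrinkage estimator has risk at least $R^*+\eta$.*

*(ii) For every $L$, there are a three-point spectrum and a value of $\theta$ for which every shrinkage estimator has risk at least $LR^*$ for all large $p$.*

*(iii) If $\Sigma$ has only two distinct eigenvalues $x_1,x_2$, then $\Sigma^*$ commutes with $K(x_1)-K(x_2)$.*

The polynomial in (i) is explicit, and its coefficients depend on $\Sigma$ only through finitely many spectral moments. The example in (ii) can be chosen within the range of Theorem 2.2(ii), so the unbounded improvement is achieved by an efficient algorithm.

### 2.6 A remark about what remains open

We have not proved that (1.2) has an asymptotically unique solution for all $\theta$ and $H$. Outside the ranges of Theorem 2.2, the optimal estimator solves the equation and can be attained, but we do not know that it can be computed efficiently.

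Theorems 2.1 and 2.3 allow an exceptional set of noise levels whose measure tends to zero. Our model is also narrower than those used to prove consistency for the spectrum: it excludes leverage, non-Gaussian noise and asynchronous trading.

## 3 Conclusion

For the estimation of an ICV matrix from noisy observations with $p\asymp\sqrt n$,

- we derive a closed equation for the optimal equivariant estimator, with the limiting spectral distribution as its only population input;
- we show that the optimal risk is attainable without knowing the spectrum, and efficiently so in two ranges of the effective sample size;
- we show that eigenvalue shrinkage is suboptimal whenever the limiting spectrum has more than two support points.

## Appendix A: Proof of Theorem 2.1

Throughout the appendices we may give $\Sigma$ its Haar prior, because the statistics involved are equivariant. A hat denotes $E[\,\cdot\mid Z]$, and $E_j$ denotes conditional expectation given all columns except $z_j$. The symbol $\mathbb E$ includes a uniform average over $\sigma\in[\sigma_1,\sigma_2]$. For fixed $\epsilon>0$, put $J=\{j:\epsilon p\le j\le p/\epsilon\}$.

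### A.1 Properties of $\lambda_j$ and $K(x)$

**Lemma A.1.** *We have $\lambda_j\asymp j^2/p^2$ for all $j$. Uniformly over $\sqrt p\le j\le2n^{0.9}$,*
$$
\lambda_j=(1+o(1))\Big(\frac{\pi j}{2\theta p}\Big)^2.
$$
*Consequently $\phi(x):=p^{-1}\sum_j(x+\lambda_j)^{-1}\to\theta x^{-1/2}$, locally uniformly in $x>0$.*

*Proof.* The matrix $\Gamma^{-1}$ represents the form $\sum_i(u_i-u_{i-1})^2/d_i$, where $u_0=0$ and $d_i=\int_{(i-1)/n}^{i/n}\gamma_t^2dt$. On a path of length $m$ with $d_i\equiv g^2/n$, the eigenvalues of this form are
$$
4ng^{-2}\sin^2\frac{(2j-1)\pi}{4m+2}.
$$
Comparison of forms gives the first assertion.

Next divide $[0,1]$ into $r$ intervals on which $\gamma$ is constant up to a factor $1\pm\eta$. Decoupling the intervals is a perturbation of rank $O(r)$. For $t=o(n)$, the number of eigenvalues below $t$ is therefore
$$
(1+O(\eta)+o(1))\,\pi^{-1}\sqrt{nt}\int_0^1\gamma_s\,ds+O(r).
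$$
This proves the second assertion. The last follows by Riemann summation. ∎

**Lemma A.2.** *Let $S_0=\sum_j(b+\lambda_j)^{-2}z_jz_j^T$. Every moment of $\|S_0\|$ is bounded. For fixed $x$, with high probability,*
$$
\|S_0\|\le C(1+\theta),\qquad\|K(x)-E[K(x)\mid\Sigma]\|\le C(1+\sqrt\theta),
$$
*where $C$ depends only on $a,b$.*

*Proof.* Fix $\Sigma$ and a unit vector $v$. Both $v^TS_0v$ and $v^TK(x)v$ are sums of independent $\chi_1^2$ variables with weights at most $C/\{p(b+\lambda_j)\}$. The weights have sum at most $C\theta$ and sum of squares at most $C\theta/p$. Apply Bernstein's inequality on a $1/4$-net of the sphere. ∎

With $e_m(x)=\{(b-x)/(b-a)\}^m$, the geometric series gives
$$
k_j=\sum_{m\ge1}c_{jm}e_m,\qquad K(x)=\sum_{m\ge1}e_m(x)K_m, \tag{A.1}
$$
where
$$
0\le c_{jm}\le\frac{b(1-a/b)^m}{(b+\lambda_j)^2},\qquad0\preceq K_m\preceq b(1-a/b)^mS_0 .
$$
Thus $K(x)$, its derivative in $x$, and the matrix
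$$
B=\sum_jk_j(\Sigma)z_jz_j^T=\sum_me_m(\Sigma)K_m
$$
all have spectral norm at most $C\|S_0\|$.

### A.2 Some further preliminary results

In this subsection $F=f(\Sigma)$ with $|f|\le1$. Put
$$
\xi_j=(\Sigma+\lambda_j)^{-1}z_j,\qquad V_j=\operatorname{Cov}(Fz_j,\xi_j\mid Z),\qquad U_j=\operatorname{Cov}(\xi_j,\xi_j\mid Z).
$$

**Lemma A.3.** *Uniformly in $f$, in the spectrum, and in sets $\mathcal I\subset J$ of size at most $\sqrt p$,*
$$
\mathbb E\big\|\widehat F-E[F\mid z_j,\ j\notin\mathcal I]\big\|_2^2\to0 .
$$

*Proof.* Let $r(\sigma)$ and $r_{\mathcal I}(\sigma)$ be the Bayes risks for $F$ with and without these columns. At a fixed $\sigma$, the expected squared norm in the lemma equals $r_{\mathcal I}(\sigma)-r(\sigma)$.

By Lemma A.1 there is $\eta_p\to0$ such that, for $l\le n^{0.9}$, the $l$th retained column has noise parameter at most $(1+\eta_p)^2\lambda_l$. By adding noise to it, we can simulate the $l$th column of the full experiment at level $(1+\eta_p)\sigma$. Replace the later columns of that experiment by pure noise. The resulting Kullback–Leibler divergence is at most
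$$
Cp\sum_{l>n^{0.9}}\lambda_l^{-2}=O(n^{-0.2}).
$$
Hence $r_{\mathcal I}(\sigma)\le r((1+\eta_p)\sigma)+o(1)$. Since $0\le r\le1$, the integral of $r((1+\eta_p)\sigma)-r(\sigma)$ is $O(\eta_p)$. ∎

**Lemma A.4.** $\sum_{j\in J}\mathbb E(\|V_j\|_F^2+\|U_j\|_F^2)\le C_\epsilon$.

*Proof.* Differentiating the posterior density gives
$$
\nabla_{z_j}\widehat F=-p\operatorname{Cov}(F,\xi_j\mid Z).
$$
Let $\pi$ be the marginal density of $Z$ and put $v=\sigma^2$. Both $\pi$ and $\pi\widehat F$ solve the heat equation $\partial_vu=\frac12\sum_j(pg_j)^{-1}\Delta_{z_j}u$. Integration by parts yields
$$
-\frac{d}{d\log v}E\|\widehat F\|_F^2=\sum_j\frac{\lambda_j}pE\|\nabla_{z_j}\widehat F\|_F^2=p\sum_j\lambda_jE\|\operatorname{Cov}(F,\xi_j\mid Z)\|_F^2 .
$$
Because $0\le\|\widehat F\|_F^2\le p$, we obtain
$$
\sum_{j\in J}\mathbb E\|\operatorname{Cov}(F,\xi_j\mid Z)\|_F^2\le C_\epsilon .
$$
Now $\|V_j\|_F\le|z_j|\,\|\operatorname{Cov}(F,\xi_j\mid Z)\|_F$. Also $|z_j|\le C_\epsilon$ with high probability, and $\|V_j\|_F\le C|z_j|^2$ always. This proves the bound for $V_j$, uniformly in $f$.

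The vector $\xi_j-k_j(\Sigma)z_j$ is a function of $Z$. By (A.1),
$$
U_j=\sum_mc_{jm}\operatorname{Cov}(e_m(\Sigma)z_j,\xi_j\mid Z).
$$
Minkowski's inequality and the bound just proved complete the proof. ∎

The next lemma says that the posterior score of a column is asymptotically linear in that column.

**Lemma A.5.** *Let $\Omega_j=(E_j\Sigma+\lambda_j)^{-1}$ and $r_j=\widehat\xi_j-\Omega_jz_j$. Then $\sum_{j\in J}\mathbb E|r_j|^2=o(p)$.*

*Proof.* We have $E_j[(\xi_j-\Omega_jz_j)z_j^T]=0$ and $\xi_j-\Omega_jz_j=\Omega_j(E_j\Sigma-\Sigma)\xi_j$. Therefore
$$
E|r_j|^2=E\,r_j^T(\xi_j-\Omega_jz_j)=E\,\widehat\xi_j^{\,T}\Omega_j(E_j\Sigma-\Sigma)\xi_j .
$$
Given $\Sigma$ and the other columns, Gaussian integration by parts replaces multiplication by $\xi_j$ with $p^{-1}\nabla_{z_j}$. The Jacobian of $\widehat\xi_j$ is the symmetric matrix $E[(\Sigma+\lambda_j)^{-1}\mid Z]-pU_j$, which is a function of $Z$. Conditioning on $Z$ afterwards gives
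$$
E|r_j|^2=E\operatorname{tr}\Big[\Omega_j(E_j\Sigma-\widehat\Sigma)\big\{p^{-1}E[(\Sigma+\lambda_j)^{-1}\mid Z]-U_j\big\}\Big].
$$
This is at most $CE[\|\widehat\Sigma-E_j\Sigma\|_F(p^{-1/2}+\|U_j\|_F)]$. Lemma A.3 gives $\sum_{j\in J}\mathbb E\|\widehat\Sigma-E_j\Sigma\|_F^2=o(p^2)$. Apply the Cauchy–Schwarz inequality and Lemma A.4. ∎

**Lemma A.6.** $E[F(I+B-B^T)\mid Z]=\tau(F)I$.

*Proof.* Up to terms constant on the orbit of $\Sigma$, the log likelihood is $-\frac p2\operatorname{tr}B$. For antisymmetric $A$, its derivative along $e^{tA}\Sigma e^{-tA}$ is $-\frac p2\operatorname{tr}\{A(B-B^T)\}$. Invariance of Haar measure gives
$$
E\Big[[A,F]-\tfrac p2F\operatorname{tr}\{A(B-B^T)\}\ \Big|\ Z\Big]=0 .
$$
Let $A$ run through the antisymmetric matrices with a single entry $1$ above the diagonal. Multiply on the right by $A$ and sum. Use the identities
$$
\sum_AAFA=F-(\operatorname{tr}F)I,\qquad\sum_AA^2=(1-p)I,\qquad\sum_A\operatorname{tr}(AX)A=-2X,
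$$
the last for antisymmetric $X$. Division by $p$ gives the result. ∎

### A.3 Proof of Theorem 2.1

Lemma A.6 with $F=I$ shows that $\widehat B=\int P^*(dx)K(x)$ is symmetric. Hence so is $M^*$. The definition of $V_j$ gives
$$
E[FB^T\mid Z]=\widehat F\widehat B+\sum_jV_j .
$$
Put $L_j=p^{-1}(\widehat F\,\widehat\Sigma-\widehat{F\Sigma})(\widehat\Sigma+\lambda_j)^{-1}$. Lemma A.6 now yields the exact identity
$$
\mathcal R:=\widehat F-\widehat F\widehat B+\widehat{FB}+(\widehat{F\Sigma}-\widehat F\,\widehat\Sigma)\phi(\widehat\Sigma)-\tau(F)I=\sum_j(V_j-L_j). \tag{A.2}
$$
By Lemma A.1, $\mathcal R$ differs from the matrix in (2.3) by $o(1)$ in spectral norm. It remains to show that $\mathbb E\|\mathcal R\|_F^2=o(p)$.

The first expression in (A.2) gives $\|\mathcal R\|\le C(1+\|S_0\|)$. In that expression, expand $B$ by (A.1), replace each posterior mean by its $E_j$ version, and delete the $j$th term from each $K_m$. The result does not depend on $z_j$. By Lemmas A.2 and A.3, the change has mean squared $\|\cdot\|_2$ norm $o(1)$, uniformly in $j\in J$. Thus
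$$
\sum_{j\in J}\mathbb E\|\mathcal R-E_j\mathcal R\|_F^2=o(p^2). \tag{A.3}
$$

We now use the second expression to write
$$
\mathbb E\|\mathcal R\|_F^2=\sum_j\mathbb E\operatorname{tr}\mathcal R^T(V_j-L_j).
$$
We have $\|V_j\|_*\le C|z_j|^2(1+\lambda_j)^{-2}$ and $\|L_j\|_*\le C(1+\lambda_j)^{-1}$. The indices outside $J$ therefore contribute at most
$$
C\sum_{j\notin J}(1+\lambda_j)^{-1}\le C\epsilon p .
$$

For $j\in J$, substitute $\widehat\xi_j=\Omega_jz_j+r_j$ to obtain
$$
\begin{aligned}
E_jV_j&=E_j[Fz_j\xi_j^T]-E_j[Fz_jz_j^T]\Omega_j-E_j[\widehat Fz_jr_j^T]\\
&=L_j^--E_j[\widehat Fz_jr_j^T],
\end{aligned}
$$
where $L_j^-=p^{-1}\{E_jF\,E_j\Sigma-E_j(F\Sigma)\}\Omega_j$. It follows that
$$
\begin{aligned}
\mathbb E\operatorname{tr}\mathcal R^T(V_j-L_j)={}&\mathbb E\operatorname{tr}(\mathcal R-E_j\mathcal R)^TV_j+\mathbb E\operatorname{tr}\mathcal R^T(L_j^--L_j)\\
&-\mathbb E\,r_j^T(E_j\mathcal R)^T\widehat Fz_j .
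\end{aligned}
$$
Each term sums to $o(p)$ over $J$. For the first, use (A.3) and Lemma A.4. The second is bounded by $\mathbb E[\|\mathcal R\|_2\|p(L_j^--L_j)\|_2]=o(1)$, by Lemma A.3. For the third, use Lemma A.5.

Hence $\limsup\mathbb E\|\mathcal R\|_2^2\le C\epsilon$. Let $\epsilon\to0$. ∎

## Appendix B: Proofs of Corollary 2.1 and Theorem 2.2

### B.1 The map $\Phi_H$

With high probability, $x\mapsto\theta xG^{-1/2}+K(x)$ is Lipschitz in spectral norm, with a constant $\ell\le C(a,b)(1+\theta)$.

**Lemma B.1.** *For $H\in\mathcal H_\rho$, (2.4) has a unique minimizer. It satisfies $\int Q^{-1}dH=I$ and $\delta I\preceq Q\preceq\delta^{-1}I$ on $\operatorname{supp}H$, where $\delta>0$ depends only on $a,b,\rho,\ell$.*

*Proof.* The objective is strictly convex, lower semicontinuous and coercive on its domain. At the minimizer, perturbation by $tvv^T$ with $|v|=1$ and $t>0$ gives
$$
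\int\log(1+t\,v^TQ^{-1}v)\,dH\le t .
$$
Letting $t\downarrow0$ shows that $\int Q^{-1}dH\preceq I$.

Let $q$ be the smallest eigenvalue of $Q(x)$, where $x\in\operatorname{supp}H$. Since $Q(x')\preceq Q(x)+\ell|x-x'|I$,
$$
1\ge\int\frac{dH(x')}{q+\ell|x-x'|}\ge\int_0^1\frac{\ell\rho r}{(q+\ell r)^2}\,dr .
$$
The right side diverges as $q\downarrow0$, so $q\ge\delta$. The minimizer is therefore interior, and its first-order condition is $\int Q^{-1}dH=I$.

Finally, $Q(x)\preceq\{1+\ell(b-a)/\delta\}Q(x')$ on the support. Inverting and integrating in $x'$ gives the upper bound, after decreasing $\delta$. ∎

Consider a random measure $P$ on $[a,b]$ with positive semidefinite values, total mass $I$, and $\tau(P(dx))=F^\Sigma(dx)$. Put
$$
G^\circ=\int x\,P(dx),\qquad Q^\circ(x)=M^\circ+\theta x(G^\circ)^{-1/2}+K(x),
$$
where $M^\circ$ is symmetric and $\|M^\circ\|=O_P(1)$. We call $(P,Q^\circ)$ an *approximate solution* if
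$$
\Big\|\int f(x)P(dx)Q^\circ(x)-\Big(\int f\,dH\Big)I\Big\|_2=o_P(1) \tag{B.1}
$$
for every continuous piecewise linear $f$ with rational nodes and values.

**Lemma B.2.** *Let $(P,Q^\circ)$ be an approximate solution, and let $\widetilde H\in\mathcal H_\rho$ converge to $H$ in probability. For every random $G$ with $aI\preceq G\preceq bI$,*
$$
\|\Phi_{\widetilde H}(G)-G^\circ\|_2\le\frac{\theta(b-a)^2}{4\delta a^{3/2}}\,\|G-G^\circ\|_2+o_P(1).
$$

*Proof.* Let $Q$ be the minimizing function in the definition of $\Phi_{\widetilde H}(G)$. Put $C(x)=\psi(Q(x))$, where $\psi(q)=1/\max(q,\delta/2)$. By polynomial approximation of $\psi$, the functions $C(\cdot)$ are equicontinuous in spectral norm.

We have $QC=I$ within distance $\delta/(2\ell)$ of $\operatorname{supp}\widetilde H$. The complement of this set has $F^\Sigma$-mass $o_P(1)$.

Write
$$
\Delta(x)=Q^\circ(x)-Q(x)=\Delta_0+x\Delta_1,\qquad D=\Phi_{\widetilde H}(G)-G^\circ .
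$$
A piecewise linear partition of unity extends (B.1) to
$$
\int\tau\{P(dx)Q^\circ(x)T(x)\}=\int\tau(T)\,d\widetilde H+o_P(1)
$$
for random matrix functions $T$ that are bounded and equicontinuous. Here we use $|\int\tau\{P(dx)A(x)\}|\le\sup_x\|A(x)\|$.

Take $T=C\Theta$, where $\Theta(x)=\Theta_0+x\Theta_1$. Since $P$ and $C\,d\widetilde H$ both have total mass $I$,
$$
\langle\Delta,\Theta\rangle:=\int\tau\{P(dx)\Delta(x)C(x)\Theta(x)\}=\tau(D\Theta_1)+o_P(1). \tag{B.2}
$$
This form is a semi-inner product on symmetric matrix functions. Taking $\Theta=\Delta$ gives
$$
\langle\Delta,\Delta\rangle\le\|D\|_2\|\Delta_1\|_2+o_P(1).
$$
For $\Theta(x)=\{x-(a+b)/2\}D$, we have
$$
\langle\Delta,\Theta\rangle=\|D\|_2^2+o_P(1),\qquad\langle\Theta,\Theta\rangle\le\frac{(b-a)^2}{2\delta}\|D\|_2^2 .
$$
The Cauchy–Schwarz inequality yields $\|D\|_2\le(b-a)^2\|\Delta_1\|_2/(2\delta)+o_P(1)$. Finally, $\|\Delta_1\|_2\le\theta\|G-G^\circ\|_2/(2a^{3/2})$. ∎

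*Proof of Corollary 2.1.* With $\sigma$ uniform on $[\sigma_1,\sigma_2]$, Theorem 2.1 shows that $(P^*,Q^*)$ is an approximate solution. Apply Lemma B.2 with $\widetilde H=H$ and $G=\Sigma^*$. Both matrices being compared are bounded, so convergence holds in mean square. ∎

### B.2 Passing to a fixed noise level

Fix $\sigma$. Apply Theorem 2.1 on shrinking intervals to the left of $\sigma$. A diagonal argument gives $\sigma_p'\le\sigma$, with $\sigma_p'\to\sigma$, along which the residual in (2.3) vanishes for the countable family in (B.1).

Let $Z'$ be data at level $\sigma_p'$, and obtain $Z$ from it by adding independent noise. The proof of Lemma A.2 gives
$$
\|(Z-Z')(b+\Lambda)^{-1}\|=o_P(1).
$$
The ratios of the weights $k_j$ at the two levels tend uniformly to one. Hence the two versions of $K(x)$ differ by $o_P(1)$ in spectral norm, uniformly in $x$.

Consequently $P(A)=E[\mathbf 1_A(\Sigma)\mid Z']$ gives an approximate solution for the data $Z$. Moreover, $E[G^\circ\mid Z]=\Sigma^*$. Every estimator $G(Z)$ therefore satisfies
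$$
E\|G-\Sigma^*\|_2^2\le E\|G-G^\circ\|_2^2. \tag{B.3}
$$

### B.3 Proof of Theorem 2.2

*Part (i).* For $\theta\le1$, the constant $\delta$ can be chosen to depend only on $a,b,\rho$. Choose $\theta_0\le1$ so that the factor in Lemma B.2 is at most $1/2$. Induction gives
$$
\|G_t-G^\circ\|_2\le2^{-t}(b-a)+o_P(1).
$$
Conclude by (B.3) and (2.2).

*Part (ii).* Write $H=\sum_{k=1}^qh_k\delta_{x_k}$. For a tuple $\mathbf P=(P_1,\dots,P_q)$ of symmetric matrices with sum $I$, put
$$
\begin{gathered}
G=\sum_lx_lP_l,\qquad A_k=x_kG^{-1/2}+\theta^{-1}K(x_k),\\
\Psi_k(\mathbf P)=P_k\Big(\theta^{-1}I+A_k-\sum_lA_lP_l\Big)-\theta^{-1}h_kI .
\end{gathered}
$$
Let $\mathbf P^\circ$ consist of the atoms of the measure in Section B.2. By the formula for $M^*$ and its symmetry, $\|\Psi(\mathbf P^\circ)\|_2=o_P(1)$. Norms of tuples are maxima over components, and constants below do not depend on $\theta\ge1$.

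*Step 1: a starting point.* Lemmas A.1 and A.2 give, with high probability and in spectral norm,
$$
\theta^{-1}K(x)=(x^{-1/2}-b^{-1/2})\Sigma+(b^{1/2}-x^{1/2})I+O(\theta^{-1/2}). \tag{B.4}
$$
Solving at $x=a$ produces an estimator within $C\theta^{-1/2}$ of $\Sigma$. Let $\Pi_k$ be its spectral projection for the eigenvalues nearest to $x_k$. For large $\theta$, the Riesz formula shows that $\Pi_k$ is within $C\theta^{-1/2}$ of the true spectral projection. Conditioning on $(Z,Z')$ gives
$$
\|\mathbf P^\circ-\mathbf\Pi\|\le C\theta^{-1/2}
$$
with probability tending to one.

*Step 2: linearization.* Terms of $A_k$ that do not depend on $k$ cancel in $\Psi$. Define $\Psi^0$ by deleting the terms $\theta^{-1}I$ and $\theta^{-1}h_kI$, and replacing $\theta^{-1}K(x_k)$ with $x_k^{-1/2}\sum_lx_l\Pi_l-x_k^{1/2}I$. At $\mathbf P=\mathbf\Pi$, the bracket in $\Psi_k^0$ equals $\sum_lq_{kl}\Pi_l$, where
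$$
q_{kl}=(x_k-x_l)(x_l^{-1/2}-x_k^{-1/2}).
$$
These numbers are symmetric in $k,l$ and positive for $k\ne l$. Since $q_{kk}=0$, we have $\Psi^0(\mathbf\Pi)=0$.

Let $\mathcal L$ be the derivative of $\Psi^0$ at $\mathbf\Pi$. For a symmetric tuple $X$ with sum zero, write $X_k^{lm}=\Pi_lX_k\Pi_m$. Direct differentiation gives
$$
\begin{aligned}
(\mathcal LX)_k^{lm}&=q_{km}X_k^{lm}&&(l\ne k),\\
(\mathcal LX)_k^{km}&=q_{km}X_k^{km}-\frac{q_{km}}{x_k-x_m}\sum_lx_lX_l^{km}-\sum_lq_{lk}X_l^{km}&&(m\ne k).
\end{aligned}
$$
The first formula determines $X_k^{lm}$ whenever $l,m\ne k$. The zero-sum condition then determines $X_k^{kk}$. In the second formula, substitute
$$
X_m^{km}=-X_k^{km}-\sum_{l\ne k,m}X_l^{km}.
$$
The only remaining unknown is $X_k^{km}$, and its coefficient is $q_{km}-q_{km}+q_{mk}>0$.

These block formulas define a left inverse $\mathcal L^+$ of $\mathcal L$. Symmetrizing its output and subtracting the average makes it take values in symmetric tuples with sum zero. Because there are finitely many blocks, it is bounded in both $\|\cdot\|$ and $\|\cdot\|_2$, independently of $p$ and $\theta$.

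*Step 3: iteration.* Set
$$
\mathbf P^{(0)}=\mathbf\Pi,\qquad\mathbf P^{(t+1)}=\mathbf P^{(t)}-\mathcal L^+\Psi(\mathbf P^{(t)}). \tag{B.5}
$$
Let $G_t$ be $\sum_kx_kP_k^{(t)}$ with its eigenvalues clipped to $[a,b]$. If an iterate is undefined, put $G_t=aI$.

By (B.4), $\|\Psi(\mathbf\Pi)\|\le C\theta^{-1/2}$. Choose a spectral-norm ball about $\mathbf\Pi$, of radius $C'\theta^{-1/2}$, that contains $\mathbf P^\circ$ and has radius at least $2\|\mathcal L^+\Psi(\mathbf\Pi)\|$.

On this ball, $d\Psi-\mathcal L$ has operator norm $O(\theta^{-1/2})$ for both matrix norms. This follows from (B.4), the inequality $\|AXB\|_2\le\|A\|\|X\|_2\|B\|$, and the Cauchy integral for $G^{-1/2}$.

The map in (B.5) has derivative $\mathcal L^+(\mathcal L-d\Psi)$. For large $\theta$, it is therefore a $1/2$-contraction in both norms and preserves the ball. Since $\|\Psi(\mathbf P^\circ)\|_2=o_P(1)$,
$$
\|\mathbf P^{(t)}-\mathbf P^\circ\|_2\le C2^{-t}+o_P(1).
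$$
Replacing $x_k,h_k$ by consistent estimates changes each fixed iterate by $o_P(1)$. Conclude by (B.3) and (2.2). ∎

## Appendix C: Proof of Theorem 2.3

There are $\exp\{O(p\log p)\}$ candidates, each lying between $aI$ and $bI$. Given $\Sigma$ and the retained columns, (2.5) has mean $\|G-\Sigma\|_2^2-\tau(\Sigma^2)$. Its fluctuation is a sum of $p|\mathcal I|$ independent centered $\chi_1^2$ variables with weights $O(1/(p|\mathcal I|))$.

For small $\eta$, the fluctuation exceeds $\eta$ in absolute value with probability at most $2\exp(-c\eta^2p^{3/2})$. By a union bound, the selected candidate has risk at most $o(1)$ more than any given candidate.

Round the true eigenvalues to the grid, keeping the eigenvectors. This changes $\Sigma$ by at most $p^{-2}$ in spectral norm. The Kullback–Leibler divergence between the two data distributions is at most
$$
Cp\cdot p^{-4}\sum_j(a+\lambda_j)^{-2}=O(p^{-2}).
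$$
The corresponding candidate therefore has risk within $o(1)$ of the oracle risk based on the retained columns. By Lemma A.3, the latter exceeds $R^*$ by $o(1)$ on average over $\sigma$.

All bounds are uniform in $\Sigma$. With ties broken by a fixed ordering of the spectra, $G^{\rm val}$ is equivariant, so $R(G^{\rm val})\ge R^*$. ∎

## Appendix D: Proof of Theorem 2.4

In parts (i) and (ii), expectations are taken at a fixed $\Sigma$ with eigenvalues $x_1,\dots,x_p$. By (2.6) and the argument of Lemma A.2, $\|S\|$ has bounded moments, and $\|S\|\le C(b,C_0)$ with high probability. In an eigenbasis of $\Sigma$, for $i\ne i'$,
$$
ES_{ii'}^2=p^{-2}\sum_{j,l}W_{jl}^2(x_i+\lambda_j)(x_{i'}+\lambda_l). \tag{D.1}
$$

### D.1 Proof of part (i)

For a word $X$ in $\Sigma$ and $S$, define the diagonal $n\times n$ matrices
$$
\langle X\rangle=E\tau(X\Sigma)\,I+E\tau(X)\,\Lambda,\qquad\Delta(X)=\langle I\rangle\langle\Sigma X\rangle-\langle\Sigma\rangle\langle X\rangle .
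$$
We consider only indices $p\le j\le2p$. Gaussian integration by parts in the rightmost $z_j$ gives, uniformly in such $j$,
$$
E\,z_j^TXz_j=\langle X\rangle_{jj}+\sum_{X=X_1SX_2}E(Z^TX_1ZW)_{jj}\langle X_2\rangle_{jj}+o(1). \tag{D.2}
$$
Indeed, differentiating an occurrence of $S$ produces two terms. One is $(Z^TX_1ZW)_{jj}\,\tau\{X_2(\Sigma+\lambda_j)\}$, and its normalized trace concentrates by the Gaussian Poincaré inequality. The other is $p^{-1}\{Z^TX_1(\Sigma+\lambda_j)X_2^TZW\}_{jj}$. It has expectation $O(1/p)$, because the norm of the $j$th column of $ZW$ has bounded moments.

Put
$$
Z_1=SZ-ZW\langle I\rangle,\qquad Z_2=SZ_1-ZW\langle S\rangle .
$$
Apply (D.2) to $X=[\Sigma,S]S^k$ for $k=1,2$. The subtractions in $Z_k$ cancel the terms arising from $S^k$. Since $\tau([\Sigma,S]S^k)=0$, we obtain
$$
E(Z^T[\Sigma,S]Z_k)_{jj}=v_k-W_{jj}\Delta(S^k)_{jj}+o(1),\qquad v_k=E\tau([\Sigma,S]S^k\Sigma). \tag{D.3}
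$$

Here $v_1=\frac12E\|[\Sigma,S]\|_2^2$. Also $p=\operatorname{tr}W\le C\sqrt p\,\|\widetilde W\|_F$. Since $H$ is not a point mass, (D.1) gives $v_1\ge c>0$.

By Wick's formula, $ES-\Sigma$ is a multiple of $I$. Likewise, up to $o(1)$, $ES^2-\Sigma^2$ is a linear combination of $I$ and $\Sigma$ with bounded coefficients. Because $\Delta(I)=0$, there is a bounded number $\kappa$ such that
$$
v_1\Delta(S^2)_{jj}-v_2\Delta(S)_{jj}=v_1u(\lambda_j)+o(1),
$$
where
$$
u(\lambda)=\frac12\iint(x-x')^2(x+x'-\kappa)(x+\lambda)(x'+\lambda)\,dH(x)\,dH(x').
$$

This polynomial is not identically zero for any $\kappa$. If its coefficients of $\lambda^2$ and $\lambda$ both vanished, we would have
$$
\iint(x-x')^2(x+x'-\kappa)^2\,dH(x)\,dH(x')=0 .
$$
Every two distinct support points would then sum to $\kappa$, which is impossible when there are three. By compactness in $\kappa$ and Lemma A.1,
$$
p^{-1}\sum_{j=p}^{2p}u(\lambda_j)^2\ge c .
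$$

Let $U$ be diagonal, with entries $u(\lambda_j)$ for $p\le j\le2p$ and zero elsewhere. Set
$$
A=\{Z_1\Delta(S^2)-Z_2\Delta(S)\}UZ^T .
$$
The terms involving $W_{jj}$ in (D.3) cancel, so $E\tau([\Sigma,S]A)\ge c$.

Let $T_0$ be the symmetric part of $[S,A]$. Then $E\|T_0\|_2^2\le C$. If $G$ commutes with $S$, then
$$
E\tau\{(\Sigma-G)T_0\}=E\tau([\Sigma,S]A)\ge c .
$$
Thus $T=(c/C)T_0$ reduces the risk by at least $c^2/C$. All constants are uniform over (2.6). If $G$ is equivariant, so is $G+T$, and hence $R(G+T)\ge R^*$. ∎

### D.2 Proof of parts (ii) and (iii)

For (ii), let $\Sigma$ have eigenvalues $\epsilon^2,1,2$ in limiting proportions $1-2\epsilon,\epsilon,\epsilon$. Constants below do not depend on $\epsilon$ or $\theta$.

In (D.1), retain the terms with $x_i=2$, $x_{i'}\le1$ and $j=l$. The Cauchy–Schwarz inequality and $\operatorname{tr}W=p$ give, for large $p$,
$$
E\|[\Sigma,S]\|_2^2\ge\frac{c\epsilon}p\sum_jW_{jj}^2(1+\lambda_j)(\epsilon+\lambda_j)\ge\frac{c\epsilon}{\phi(\epsilon)}\ge\frac{c'\epsilon^{3/2}}\theta .
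$$
If $G$ commutes with $S$, then $\|[\Sigma,S]\|_2\le2\|S\|\|G-\Sigma\|_2$. Therefore $R(G)\ge c\epsilon^{3/2}/\theta$.

We next bound $R^*$. Average $pz_jz_j^T-\lambda_jI$ over the odd $j$ with $\lambda_j\le1$. Let $\Pi_1$ be the spectral projection of this average for eigenvalues above $1/2$, and put $\Pi_0=I-\Pi_1$. If $\theta$ is large enough in terms of $\epsilon$, then with high probability
$$
\tau(\Pi_1)\le3\epsilon,\qquad\tau(\Pi_0\Sigma)\le2\epsilon^2 .
$$

Let $S_{(t)}$ be the corresponding average over the even $j$ with $\lambda_j\le t$. It has $(1+o(1))\theta p\sqrt t/\pi$ terms and is independent of the projections. Conditionally on them,
$$
E\|\Pi_k(S_{(t)}-\Sigma)\Pi_l\|_2^2\le\frac C{\theta\sqrt t}\,\tau\{\Pi_k(\Sigma+t)\}\,\tau\{\Pi_l(\Sigma+t)\}.
$$
Use $t=1$ on the block $(1,1)$ and $t=\epsilon^2$ on the other three blocks. This equivariant estimator has risk at most $C\epsilon^2/\theta$. Hence $R(G)\ge c\epsilon^{-1/2}R^*$, which proves (ii).

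For (iii), let $P_1$ be the spectral projection of $\Sigma$ for $x_1$. On the orbit of $\Sigma$, the likelihood is proportional to
$$
\exp\{-\tfrac p2\operatorname{tr}P_1S\},\qquad S=K(x_1)-K(x_2).
$$
Thus $\Sigma^*$ is an equivariant function of $S$. It commutes with the reflection along every eigenvector of $S$, and hence with $S$. ∎
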